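\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Cl}{\operatorname{Cl}}

\title[Sparse graph limits and random complexes]
{A classification of exponentially bounded \\ sparse graph limits}
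\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bollob\'as and Riordan conjectured that exponentially bounded limits of normalized subgraph densities in sparse graphs come from bounded kernels. Sah, Sawhney, Tidor, and Zhao gave a counterexample. We determine all such limits: once the bound is fixed, they are in bijection with exchangeable dissociated random simplicial complexes of a given edge density. It follows that the Bollob\'as--Riordan conjecture does hold for triangle-free subgraphs, and that no finite set of graphs is sparse forcing, as conjectured by Sah, Sawhney, Tidor, and Zhao.
\end{abstract}

\maketitle

The subgraph densities of large dense graphs are governed by two classical theorems. Let $|F|$ and $e_F$ denote the numbers of vertices and edges of a graph $F$, and let $t(F,G)=\hom(F,G)/|G|^{|F|}$. A \emph{kernel} is a nonnegative symmetric measurable function $W$ of two variables from a standard probability space, and $t(F,W)=\EE\prod_{uv\in E(F)}W(x_u,x_v)$, where the $x_v$ are independent.
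\begin{enumerate}
\item \emph{Two graphs force quasirandomness \cite{CGW89}.} In the language of kernels, a bounded $W$ with $t(K_2,W)=t(C_4,W)=1$ equals $1$ almost everywhere.
\item \emph{Limits are kernels \cite{LS06}.} If $t(F,G_n)$ has a limit for each $F$, then these limits are the densities $t(F,W)$ of a single kernel $W\le1$.
\end{enumerate}

Bollob\'as and Riordan~\cite{BR09} asked what remains of these theorems when the edge density tends to zero. Put $t_p(F,G)=p^{-e_F}t(F,G)$. We call a family $c=(c_F)$ of real numbers a \emph{sparse limit} if there are graphs $G_n$, with $|G_n|\to\infty$ and edge density $p_n=2e_{G_n}/|G_n|^2=|G_n|^{-o(1)}$, such that
\[
t_{p_n}(F,G_n)\to c_F\qquad\text{for every graph }F.
\]
We say that $c$ is \emph{$C$-bounded} if $c_F\le C^{e_F}$ for all $F$, and \emph{exponentially bounded} if this holds for some $C$. A set $\mathcal S$ of graphs is \emph{sparse forcing} if the only exponentially bounded sparse limit equal to $1$ on $\mathcal S$ is the constant $1$. Two conjectures concern these notions.
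\begin{itemize}
\item \cite[Conjecture~3.3]{BR09} Every exponentially bounded sparse limit has the form $t(\cdot,W)$ for a bounded kernel $W$.
\item \cite{SSTZ} Every sparse forcing set is infinite.
\end{itemize}

Sah, Sawhney, Tidor, and Zhao~\cite{SSTZ} disproved the first by showing that $c_F=e^{-\triangle_F}$ is a sparse limit, where $\triangle_F$ counts the triangles of $F$. Their example shows that a sparse forcing set must contain a graph with a triangle, and it led them to the second conjecture. In the positive direction, Bollob\'as and Riordan had treated triangle-free $F$ in the case $c_{C_4}=1$, and had proved counting lemmas for certain classes of graphs~\cite[Sections~3 and~5]{BR09}. Counting lemmas for general $F$ are known under further hypotheses, such as a pseudorandom majorant~\cite{CFZ14,CFZ15} or a quantitative spreadness condition~\cite{FHHK}.

We find the correct form of the first conjecture and use it to prove the second. A \emph{complex} is a family of nonempty finite sets, called faces, that is closed under taking nonempty subsets. The cliques of a graph $F$ form a complex $\Cl(F)$, and complexes of this form are called \emph{flag}. A \emph{limit complex} is a random complex $\X$ on $\NN$, containing all singletons, that is \emph{exchangeable} (its law is invariant under permutations of $\NN$) and \emph{dissociated} (its restrictions to disjoint sets are independent). For a finite complex $\Sigma$, we define $\PP(\Sigma\subseteq\X)$ by placing the vertices of $\Sigma$ at any distinct points of $\NN$.

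\begin{theorem}\label{thm:main}
Let $C\ge1$. A family $c$ is a $C$-bounded sparse limit if and only if there is a limit complex $\X$ with $\PP(\{1,2\}\in\X)=1/C$ such that
\begin{equation}\label{eq:main}
c_F=C^{e_F}\,\PP(\Cl(F)\subseteq\X)\qquad\text{for every graph }F.
\end{equation}
The law of $\X$ is determined by $c$ and $C$. Moreover, given any $q_n\to0$ with $q_n=n^{-o(1)}$, each such $c$ is attained by graphs with $|G_n|=n$ and $p_n\sim q_n$.
\end{theorem}

A kernel $W\le C$ corresponds to the clique complex of the $(W/C)$-random graph. For a different example, take $C=1$ and $a_3,a_4,\ldots\in[0,1]$. Start from the complete graph on $\NN$, and for $k=3,4,\dots$ add each $k$-set whose proper subsets are already faces independently with probability $a_k$. This gives the sparse limit
\begin{equation}\label{eq:example}
c_F=\prod_{k\ge3}a_k^{\#\{\text{copies of }K_k\text{ in }F\}}.
\end{equation}
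The main theorem of~\cite{SSTZ} is the case $a_3=1/e$ and $a_4=a_5=\dots=1$. The next result says that a deficit of cliques is the only way in which the Bollob\'as--Riordan conjecture can fail.

\begin{corollary}\label{cor:kernel}
For every $C$-bounded sparse limit $c$ there is a kernel $W\le C$ such that $c_F\le t(F,W)$ for all $F$, with equality whenever $F$ is triangle-free. If equality holds for $K_3,\dots,K_k$, then it holds for every $K_{k+1}$-free graph.
\end{corollary}

\begin{corollary}\label{cor:forcing}
Every sparse forcing set contains graphs of arbitrarily large clique number, and in particular is infinite. Conversely, every set that contains $C_4$ and graphs of arbitrarily large clique number is sparse forcing.
\end{corollary}

Our construction keeps the tensor power idea of~\cite{SSTZ} but uses a new base, built from a quadratic form. Thomason~\cite{Tho89} used quadratic forms to bias $K_4$-counts, and Cs\'oka, Hubai, and Lov\'asz~\cite{CHL} used tensor powers of a signed kernel in which $K_4$ outweighs $C_4$. Lemma~\ref{lem:gadget} isolates a clique of any size. For the converse we use ultraproducts, as Elek and Szegedy~\cite{ES12} did for dense hypergraphs and Towsner~\cite{Tow18} for sparse ones, together with the box norms of Gowers~\cite{Gow07}. The induction in Proposition~\ref{prop:inverse} is modeled on the densification method of Conlon, Fox, and Zhao~\cite{CFZ15}, with Lemma~\ref{lem:inherit} taking the place of a pseudorandom majorant. Limits of dense complexes have been studied in their own right in~\cite{RS22}.

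We first deduce the corollaries. For finite complexes $\Sigma$ and $Y$, let $t(\Sigma,Y)$ be the probability that a uniformly random map $V(\Sigma)\to V(Y)$ sends each face injectively onto a face. If $\X$ is a limit complex, then as $N\to\infty$ the mean of $t(\Sigma,\X|_{[N]})$ tends to $\PP(\Sigma\subseteq\X)$ by exchangeability, and its variance tends to $0$ by dissociation. Passing to an almost surely convergent subsequence, we obtain finite complexes $Y_n$ with
\begin{equation}\label{eq:sample}
t(\Sigma,Y_n)\to\PP(\Sigma\subseteq\X)\qquad\text{for every finite complex }\Sigma.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
Take $\X$ from Theorem~\ref{thm:main}. The theorem of~\cite{LS06}, applied to the $1$-skeletons of the $Y_n$, gives a kernel $W\le C$ for which $C^{-e_F}t(F,W)$ is the probability that all edges of $F$ are faces of $\X$. Thus $C^{-e_F}(t(F,W)-c_F)$ is the probability that all edges of $F$ are faces but some clique of $F$ is not. This is nonnegative, and it vanishes if $F$ is triangle-free. By the union bound, it also vanishes for $F$ if it vanishes for every clique of $F$.
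\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forcing}]
If all members of $\mathcal S$ are $K_k$-free, where $k\ge3$, then \eqref{eq:example} with $a_k=1/2$ and all other $a_j=1$ shows that $\mathcal S$ is not sparse forcing.

Now let $\mathcal S$ contain $C_4$ and have unbounded clique number, and let $c$ be an exponentially bounded sparse limit equal to $1$ on $\mathcal S$. The kernel of Corollary~\ref{cor:kernel} has $t(K_2,W)=t(C_4,W)=1$, so $W=1$ almost everywhere and $c$ is $1$-bounded. Apply Theorem~\ref{thm:main} with $C=1$. If $F\in\mathcal S$ contains $K_k$, then $c_F=1$ shows that every $k$-set is almost surely a face of $\X$. As $k$ is arbitrarily large, $c$ is identically $1$.
\end{proof}

\subsection*{From complexes to graphs}
Let $\mathcal L$ be the set of pointwise limits of the parameters $t(\cdot,W)$, where $W$ ranges over bounded kernels. It is closed under pointwise limits.

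\begin{lemma}\label{lem:graphs}
If $c\in\mathcal L$ and $c_{K_2}=1$, then $c$ is a sparse limit. For any $q_n\to0$ with $q_n=n^{-o(1)}$, it is attained with $|G_n|=n$ and $p_n\sim q_n$.
\end{lemma}

\begin{proof}
Fix a bounded kernel $W$. For large $n$, choose independent points $x_1,\dots,x_n$ and join $i$ to $j$ independently with probability $q_nW(x_i,x_j)$, obtaining a graph $G$. Then $t_{q_n}(F,G)$ has mean $t(F,W)+O(n^{-1}q_n^{-e_F})$ and variance $O(n^{-1}q_n^{-2e_F})$, so it tends to $t(F,W)$ in probability. A diagonal argument gives $n$-vertex graphs with $t_{q_n}(F,G_n)\to c_F$ for all $F$. Taking $F=K_2$ shows that $p_n\sim q_n$.
\end{proof}

\begin{lemma}\label{lem:gadget}
Fix $k\ge3$ and $\sigma\in\{\pm1\}$, and give $\RR$ the standard Gaussian measure. There are $\gamma>0$ and symmetric functions $U_\lambda\colon\RR^2\to[-1,1]$ such that, for every graph $H$ with at least one edge and no isolated vertex,
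\[
t(H,U_\lambda)=\sigma\gamma\lambda^{-1/2}\,\mathbf 1_{H\cong K_k}+O_H(\lambda^{-1})\qquad\text{as }\lambda\to\infty.
\]
\end{lemma}

\begin{proof}
For a phase $\theta$ to be chosen, let
\[
U_\lambda(x,y)=\cos\Bigl(\theta+\lambda\Bigl(\frac{x^2+y^2}{k-1}+2xy\Bigr)\Bigr).
\]
Given signs $s\in\{\pm1\}^{E(H)}$, let $M_s$ be the symmetric matrix with entries $s_{uv}$ on edges, $0$ on nonedges, and $\frac1{k-1}\sum_{v\sim u}s_{uv}$ in position $(u,u)$. Expanding the cosines,
\[
t(H,U_\lambda)=2^{-e_H}\sum_s e^{i\theta\sum_e s_e}\,\EE e^{i\lambda x^{\mathsf T}M_sx}
=2^{-e_H}\sum_s e^{i\theta\sum_e s_e}\prod_m(1-2i\lambda m)^{-1/2},
\]
where $m$ runs over the eigenvalues of $M_s$. Terms in which $M_s$ has rank at least $2$ are $O_H(\lambda^{-1})$.

Otherwise $M_s=\pm\xi\xi^{\mathsf T}$, and every $\xi_u$ is nonzero because no row of $M_s$ vanishes. Each row sum of $M_s$ is $k$ times the diagonal entry, so $\xi_u\sum_v\xi_v=k\xi_u^2$ for all $u$. Hence $\xi$ is constant and $|H|=k$, which forces $H=K_k$ and $s$ constant. In these two cases $M_s$ is $\pm1$ times the all-ones matrix. Together they contribute
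\[
2^{1-\binom k2}(2k\lambda)^{-1/2}\cos\Bigl(\tbinom k2\theta+\frac\pi4\Bigr)+O(\lambda^{-3/2}).
\]
Choose $\theta$ so that the cosine equals $\sigma$.
\end{proof}

\begin{proposition}\label{prop:weights}
Let $w_k\colon[N]^k\to[0,\infty)$ be symmetric functions for $k\ge2$. Then $\mathcal L$ contains the parameter
\[
F\mapsto\EE_\iota\prod_{K\in\Cl(F),\ |K|\ge2}w_{|K|}\bigl((\iota_v)_{v\in K}\bigr),
\]
where $\iota\colon V(F)\to[N]$ is uniformly random.
\end{proposition}

\begin{proof}
Since $\mathcal L$ is closed, we may assume that all $w_k$ are positive and that all but finitely many are identically $1$. Fix $k\ge3$, a function $\phi\colon[N]\to[0,1]$, and a real $a\ne0$. Take $U_\lambda$ from Lemma~\ref{lem:gadget} with $\sigma$ the sign of $a$, put $m=\lfloor|a|\lambda^{1/2}/\gamma\rfloor$, and consider the bounded kernel on $[N]\times\RR^m$ given by
\[
\bigl((i,x),(j,y)\bigr)\mapsto\prod_{l=1}^m\Bigl(1+(\phi(i)\phi(j))^{1/(k-1)}U_\lambda(x_l,y_l)\Bigr).
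\]
In its $F$-density, fix $\iota$ and integrate over the Gaussian coordinates. Expanding over subsets of $E(F)$, we get
\[
\bigl(1+\sigma\gamma\lambda^{-1/2}S+O_F(\lambda^{-1})\bigr)^m\to e^{aS},
\qquad\text{where } S=\sum_{K\in\Cl(F),\ |K|=k}\ \prod_{v\in K}\phi(\iota_v).
\]
By polarization, $\log w_k$ is a finite sum of functions $a\phi^{\otimes k}$. Multiply together the kernels for all these terms and all $k\ge3$, using a common coordinate in $[N]$ and separate Gaussian coordinates, and multiply the result by $w_2(i,j)$. For fixed $\iota$ the Gaussian integrals multiply, so letting $\lambda\to\infty$ gives the required parameter.
\end{proof}

\begin{proof}[Proof of the ``if'' and ``moreover'' parts of Theorem~\ref{thm:main}]
Take $Y_n$ as in \eqref{eq:sample}. Let $w_k$ be the indicator that $k$ vertices are distinct and form a face of $Y_n$, multiplied by $C$ when $k=2$. Proposition~\ref{prop:weights} shows that $F\mapsto C^{e_F}t(\Cl(F),Y_n)$ lies in $\mathcal L$. Hence so does the parameter \eqref{eq:main}. It is at most $C^{e_F}$ and equals $1$ at $K_2$, so Lemma~\ref{lem:graphs} applies.
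\end{proof}

\subsection*{Box norms}
For the ``only if'' part, fix graphs $G_n$ with a $C$-bounded limit $c$, and let $W_n$ be the adjacency matrix of $G_n$ divided by $Cp_n$. For each graph $F$, give $V(G_n)^{V(F)}$ the measure with density $\prod_{uv\in E(F)}W_n(x_u,x_v)$ relative to the uniform probability measure. Let $V$ be the ultraproduct of the sets $V(G_n)$ along a nonprincipal ultrafilter, and let $\mu_F$ be the resulting Loeb measure on $V^F=V^{V(F)}$. Its total mass is $C^{-e_F}c_F\le1$.

An \emph{internal function} is the ultralimit of a uniformly bounded sequence of real functions. We use two standard facts~\cite{Loe75,ES12}: the integral of an internal function is the ultralimit of the finite integrals, and every bounded measurable function agrees almost everywhere with an internal one. Measurability is always understood modulo null sets.

We identify a set $H\subseteq V(F)$ with the subgraph it induces. For an internal function $g$ on $V^F$, define, for each $n$,
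\[
\pi_Hg(x_H)=\EE_{x_{V(F)\setminus H}}\ g(x)\prod_{uv\in E(F)\setminus E(H)}W_n(x_u,x_v).
\]
The $m$-th moment of $\pi_H1$ is the density in $W_n$ of the simple graph formed by gluing $m$ copies of $F$ along $H$. Its limit is at most $1$ for every $m$. It follows that we may truncate $\pi_Hg$ to an internal function without changing any of the limits below, and that $\pi_H1\le1$ almost everywhere. We record two consequences.
\begin{itemize}
\item \emph{Domination.} We have $\int hg\,d\mu_F=\int h\,\pi_Hg\,d\mu_H$ for bounded measurable $h$ on $V^H$, and the marginal of $\mu_F$ on $V^H$ is at most $\mu_H$. In particular, null sets pull back to null sets.
\item \emph{Factorization.} If $V(F)\setminus H$ is partitioned into sets $Z_i$ with no edges between them, and $g_i$ depends only on $x_{H\cup Z_i}$, then $\pi_H\prod_ig_i=\prod_i\pi_Hg_i$, where $\pi_Hg_i$ is computed in $H\cup Z_i$.
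\end{itemize}

For $Q\subseteq V(F)$, let $F^Q$ be the blow-up of $F$ in which each $q\in Q$ is replaced by two nonadjacent \emph{twins} $q^0,q^1$. Each $\omega\in\{0,1\}^Q$ selects an induced copy of $F$ in $F^Q$, whose coordinates we denote by $x^\omega$. For nonempty $Q$, the \emph{box norm} of an internal function $f$ on $V^F$ is given by
\[
\norm f_{F,Q}^{2^{|Q|}}=\int\prod_{\omega\in\{0,1\}^Q}f(x^\omega)\,d\mu_{F^Q}.
\]
Say that a function \emph{omits} $q$ if it does not depend on $x_q$. By factorization, and since all masses are at most $1$, one application of Cauchy--Schwarz for each $q\in Q$ gives the usual inequalities
\begin{align}
\abs{\int\prod_\omega f_\omega(x^\omega)\,d\mu_{F^Q}}&\le\prod_\omega\norm{f_\omega}_{F,Q},\label{eq:gcs}\\
\abs{\int f\prod_{q\in Q}g_q\,d\mu_F}&\le\norm f_{F,Q}\qquad\text{if }|g_q|\le1\text{ and }g_q\text{ omits }q.\label{eq:gvn}
\end{align}

The next lemma is the key use of the exponential bound. It says that a function with vanishing box norm keeps this property on common neighborhoods, although these may be very sparse sets.

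\begin{lemma}\label{lem:inherit}
Let $Q\subseteq H\subseteq V(F)$, where $Q$ contains two nonadjacent vertices, and let $f$ be an internal function on $V^H$. If $\norm f_{H,Q}=0$, then $\norm f_{F,Q}=0$.
\end{lemma}

\begin{proof}
Let $a,b\in Q$ be nonadjacent. By doubling the vertices of $Q\setminus\{a,b\}$ in both graphs and replacing $f$ by the product of its copies, we may assume that $Q=\{a,b\}$. Assume also that $|f|\le1$. We show that
\[
I=\pi_{F-a-b}(fuv)
\]
vanishes almost everywhere whenever $u,v$ are internal functions with values in $[0,1]$ such that $u$ omits $b$ and $v$ omits $a$. By linearity, $\int fuv\,d\mu_F=0$ then holds without the restriction on values. Applying this with $F^Q$ in place of $F$ gives $\norm f_{F,Q}^4=0$.

Let $r$ be even. Form $F_r$ and $H_r$ by blowing up $a$ and $b$ into independent sets $\{a_1,\dots,a_r\}$ and $\{b_1,\dots,b_r\}$. Write $f_{ij},u_i,v_j$ for the corresponding copies of $f,u,v$, and put $Z=r^{-2}\sum_{i,j}f_{ij}$. Work in $G_n$ and fix the coordinates of $F-a-b$. Weighted by $u_i$ and by the edges at $a_i$, each $x_{a_i}$ ranges over a measure of the same total mass $\alpha$. Likewise each $x_{b_j}$ ranges over a measure of mass $\beta$. If $\alpha\beta=0$ then $I=0$. Otherwise $Z$ has mean $I/(\alpha\beta)$ under the normalized product measure, so by Jensen's inequality the unnormalized integral of $Z^r$ is at least $I^r$. Integrating, taking limits, and using domination,
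\[
\int I^r\,d\mu_{F-a-b}\le\int Z^r\prod_iu_i\prod_jv_j\,d\mu_{F_r}\le\int Z^r\,d\mu_{H_r}.
\]

Both $\norm{f_{ij}}_{H_r,\{a_i,b_j\}}^4$ and $\norm f_{H,Q}^4$ are integrals of the same nonnegative function of $x_{H-a-b}$, against $\mu_{H_r-a_i-b_j}$ and $\mu_{H-a-b}$ respectively. So the first vanishes by domination. Expand $Z^r$ as an average over sequences of $r$ pairs $(i,j)$. By \eqref{eq:gvn}, a term integrates to zero if some pair occurs exactly once. In each remaining sequence at least $r/2$ entries repeat an earlier entry, so these sequences make up a proportion at most $2^r(r/r^2)^{r/2}$. Thus $\norm I_2\le\norm I_r\le2r^{-1/2}$, and we let $r\to\infty$.
\end{proof}

Call a nonempty graph $Q$ \emph{good} if the following inverse theorem holds: whenever $Q$ is an induced subgraph of a graph $S$ and $\norm f_{S,Q}>0$, there are internal functions $g_q$ omitting $q$ with $\int f\prod_{q\in Q}g_q\,d\mu_S\ne0$. We will prove that every graph is good, by an induction that uses the following lemma.

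Given $P\subseteq H$ and a down-closed family $\cI\ni\emptyset$ of subsets of $H\setminus P$, let $\cB(\cI)$ be the $\sigma$-algebra on $V^H$ generated by the internal functions of $x_{P\cup R}$ for $R\in\cI$. Products of such functions span a dense subspace of $L^2(\cB(\cI))$.

\begin{lemma}\label{lem:reduce}
Let $P\subseteq H\subseteq V(F)$, and let $\cI\subseteq\cJ$ be families as above such that each member of $\cJ\setminus\cI$ is good and is not a clique. Let $g$ be a product of internal functions on $V^F$, each depending on a set of coordinates whose intersection with $H\setminus P$ lies in $\cI$. If $\pi_Hg$ is $\cB(\cJ)$-measurable, then it is $\cB(\cI)$-measurable.
\end{lemma}

\begin{proof}
Let $R$ be a maximal member of $\cJ\setminus\cI$, and put $\cJ'=\cJ\setminus\{R\}$. By induction it suffices to show that
\[
D=\pi_Hg-\EE[\pi_Hg\mid\cB(\cJ')]
\]
vanishes. As $D$ is $\cB(\cJ)$-measurable, it is enough to show that $D$ is orthogonal to $fh$, where $f$ is an internal function of $x_{P\cup R}$ and $h$ is a product of generators of $\cB(\cJ')$.

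Write $f=f_1+f_2$, where $f_1$ is the conditional expectation of $f$, under $\mu_{P\cup R}$, given all internal functions on $V^{P\cup R}$ that omit some vertex of $R$. Then $f_1h$ is $\cB(\cJ')$-measurable, and so is orthogonal to $D$. We may take $f_2$ to be internal. Since $R$ is good, $\norm{f_2}_{P\cup R,R}=0$, and Lemma~\ref{lem:inherit} gives $\norm{f_2}_{F,R}=\norm{f_2}_{H,R}=0$. Every factor of $g$ and every generator of $\cB(\cJ')$ omits some vertex of $R$. By \eqref{eq:gvn}, $f_2h$ is therefore orthogonal both to $\pi_Hg$ and to $L^2(\cB(\cJ'))$, and hence to $D$.
\end{proof}

\begin{proposition}\label{prop:inverse}
Every nonempty graph is good.
\end{proposition}

\begin{proof}
The \emph{type} of $Q$ is the pair $(k,m)$, where $k$ is its chromatic number and $m$ is the least size of a color class in a proper $k$-coloring. We induct on the type in lexicographic order. Write $Q=A\sqcup T$, where $A$ is independent, $|A|=m$, and $T$ is $(k-1)$-colorable and possibly empty.

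Suppose that $\norm f_{S,Q}>0$ and $|f|\le1$. Put $P=S\setminus Q$, $H=S^T$, and $F=H^A=S^Q$. We regard $H$ as a subgraph of $F$ by identifying each $a\in A$ with $a^0$. Define functions on $V^H$ and $V^F$ by
\[
\Phi=\prod_{\omega\in\{0,1\}^T}f(x^\omega),\qquad g=\prod_{\eta\in\{0,1\}^A\setminus\{0\}}\Phi(x^\eta),
\]
so that $\int\Phi\,\pi_Hg\,d\mu_H=\norm f_{S,Q}^{2^{|Q|}}>0$. Let $\cJ$ be the family of subsets of $H\setminus P$ that do not contain $A$. Let $\cI$ consist of the members of $\cJ$ that contain no pair of twins.

We first show that $\pi_Hg$ is $\cB(\cJ)$-measurable. Work in $G_n$, and write $z=x_{H\setminus A}$ and $y=(x_{a^1})_{a\in A}$. All neighbors of the vertices $a^1$ lie in $H\setminus A$. Hence
\[
\pi_Hg(x_A,z)=d(z)\,\EE_y\,g(x_A,y,z),
\]
where $d=\pi_H1$ and the distribution of $y$ depend only on $z$. Replacing the expectation by an average over $M$ independent samples gives mean square error at most $d(z)^2/M$. So we can choose $y_1(z),\dots,y_M(z)$ for each $z$ such that, in the limit,
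\[
\Bigl\lVert\pi_Hg-\frac{d(z)}M\sum_{j=1}^Mg(x_A,y_j(z),z)\Bigr\rVert_{L^2(\mu_H)}^2\le\frac1M.
\]
Each factor of $g(x_A,y_j(z),z)$ omits a vertex of $A$, as does $d$. The approximating function is therefore $\cB(\cJ)$-measurable, and hence so is $\pi_Hg$.

Each $R\in\cJ\setminus\cI$ contains twins, so it is not a clique. It is the union of a $(k-1)$-colorable graph and an independent set of size less than $m$, so it has smaller type than $Q$ and is good. Each of the copies of $f$ that make up $g$ depends on a set of coordinates meeting $H\setminus P$ in a member of $\cI$. By Lemma~\ref{lem:reduce}, $\pi_Hg$ is $\cB(\cI)$-measurable.

It follows that $\Phi$ has nonzero inner product with some product of generators of $\cB(\cI)$. Grouping the factors, we obtain
\[
\int\prod_{\omega\in\{0,1\}^T}(fu_\omega)(x^\omega)\,d\mu_{S^T}\ne0,
\]
where each $u_\omega$ is a product of internal functions on $V^S$ that each omit a vertex of $A$. If $T$ is empty, we are done. Otherwise \eqref{eq:gcs} gives $\norm{fu_0}_{S,T}>0$. Since $T$ has smaller type, $fu_0$ has nonzero inner product with a product of functions that each omit a vertex of $T$. This proves that $Q$ is good.
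\end{proof}

A \emph{clique function} of $F$ is an internal function of $x_K$ for a clique $K$ of $F$. Apply Lemma~\ref{lem:reduce} with $P=\emptyset$, with $\cJ$ consisting of all subsets of $H$, and with $\cI=\Cl(H)\cup\{\emptyset\}$. This gives the statement that we need.

\begin{corollary}\label{cor:cliques}
If $H\subseteq V(F)$ and $g$ is a product of clique functions of $F$, then $\pi_Hg$ is measurable with respect to the clique functions of $H$.\qed
\end{corollary}

\subsection*{From graphs to complexes}
We next assign labels to cliques. Choose countable families $\cA_k$ of internal functions $V^k\to[0,1]$ for which Corollary~\ref{cor:cliques} remains true when ``clique function'' means a member of some $\cA_k$ evaluated on an ordered $k$-clique. Such families exist. Indeed, start with the constant function $1$. At each stage there are countably many triples $(F,H,g)$, and each $\pi_Hg$ is measurable with respect to countably many clique functions. Rescale these into $[0,1]$, add them to the families, and take the union over countably many stages.

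For a $k$-set $K$, the \emph{label} of $x\in V^K$ is the list of values of all members of $\cA_k$ at all orderings of $x$. It lies in a compact metrizable cube $\Omega(K)$, and a bijection of sets induces a bijection of their cubes. For a finite complex $\Sigma$, put $\Omega^\Sigma=\prod_{K\in\Sigma}\Omega(K)$. Let $\rho_F$ be the measure on $\Omega^{\Cl(F)}$ obtained by pushing $\mu_F$ forward under the labels of all cliques.

Write $\partial K$ for the complex of nonempty proper subsets of $K$. A \emph{rule of order $k$} assigns to each $k$-set $K$ and each $y\in\Omega^{\partial K}$ a measure $\kappa_K(y,\cdot)$ of mass at most $1$ on $\Omega(K)$. We require it to be Borel in $y$ and compatible with bijections of $k$-sets. Given rules of orders $1,\dots,k$ and a complex $\Sigma$ with faces of size at most $k$, define a measure $\nu_\Sigma$ on $\Omega^\Sigma$ by drawing the labels one at a time according to the rules, each face coming after its subsets. By Fubini's theorem, the order is otherwise irrelevant.

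\begin{proposition}\label{prop:rules}
There are rules of all orders such that $\rho_F=\nu_{\Cl(F)}$ for every graph $F$.
\end{proposition}

\begin{proof}
Suppose that rules of orders less than $k$ have been chosen, and that the identity holds for graphs of clique number less than $k$. This is trivial for $k=1$. Let $K$ be a $k$-clique. We construct the rule of order $k$ and extend the identity in three steps.

\smallskip\noindent\emph{Step 1: a blow-up inequality.}
For $S\in\partial K$, call a bounded Borel function $g_S\ge0$ on $\Omega^{\partial S}\times\Omega(S)$ \emph{normalized} if $\int g_S(y,\xi)\,\kappa_S(y,d\xi)\le1$ for all $y$. We claim that normalized functions satisfy
\begin{equation}\label{eq:blowup}
\int\prod_{S\in\partial K}g_S\,d\rho_K\le1.
\end{equation}
For nonnegative integers $r=(r_v)_{v\in K}$, let $K(r)$ be the complete multipartite graph with parts of sizes $r_v$. Let $N(r)$ be the integral against $\rho_{K(r)}$ of the product of $g_S$ over all $S\in\partial K$ and all copies of $S$ in $K(r)$.

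If some $r_v$ is $0$, then $\rho_{K(r)}=\nu_{\Cl(K(r))}$. Integrating out labels from the largest faces downward gives $N(r)\le1$ in this case. Now fix $v$ and all entries of $r$ other than $r_v$, and write $N_m$ for the value of $N$ at $r_v=m$. By factorization, $N_m=\int hD^m\,d\mu_H$, where $H$ is $K(r)$ with the part $v$ deleted and $h,D\ge0$ do not depend on $m$. H\"older's inequality gives
\[
N_1^m\le N_mN_0^{m-1}\le N_m.
\]
Applying this to each $v$ in turn,
\[
N(1,\dots,1)^{m^k}\le N(m,\dots,m)\le B^{2^km^{k-1}},
\]
where $B\ge1$ is an upper bound for all the $g_S$. Letting $m\to\infty$ proves \eqref{eq:blowup}.

\smallskip\noindent\emph{Step 2: the new rule.}
We claim that for every complex $\Sigma\subseteq\partial K$, all normalized $g_S$, and all bounded Borel $\phi\ge0$ on $\Omega^\Sigma$,
\begin{equation}\label{eq:dom}
\int\phi\prod_{S\in\partial K\setminus\Sigma}g_S\,d\rho_K\le\int\phi\,d\nu_\Sigma.
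\end{equation}
For empty $\Sigma$ this is \eqref{eq:blowup}. Suppose that it holds for $\Sigma$, and let $\Sigma'=\Sigma\cup\{R\}$ be a subcomplex of $\partial K$ with one more face. The claim for $\Sigma'$ compares two finite measures on $\Omega^\Sigma\times\Omega(R)$, so it suffices to check it on products $\phi(y)f(\xi)$ of bounded nonnegative functions. Put $\bar f=\int f\,d\kappa_R$, which is a function on $\Omega^{\partial R}$. For $\delta>0$, the function $g_R=f/(\bar f+\delta)$ is normalized. Applying \eqref{eq:dom} to $\phi\cdot(\bar f+\delta)$ gives
\[
\int\phi f\prod_{S\in\partial K\setminus\Sigma'}g_S\,d\rho_K\le\int\phi\cdot(\bar f+\delta)\,d\nu_\Sigma.
\]
As $\delta\to0$, the right side tends to $\int\phi f\,d\nu_{\Sigma'}$. This proves the claim.

Taking $\Sigma=\partial K$, we see that the marginal of $\rho_K$ on $\Omega^{\partial K}$ has a density $w\le1$ with respect to $\nu_{\partial K}$. Let $\kappa_K(y,\cdot)$ be $w(y)$ times a regular conditional distribution of the label of $K$ given $y$. Then $\rho_K=\nu_{\Cl(K)}$. Both $\rho_K$ and $\nu_{\partial K}$ are invariant under permutations of $K$, so this identity survives averaging $\kappa_K$ over these permutations. The average defines a rule of order $k$.

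\smallskip\noindent\emph{Step 3: gluing.}
We prove the identity for graphs $F$ of clique number at most $k$ by induction on $|F|$. It holds for complete graphs, so let $a,b$ be nonadjacent vertices of $F$, and put $H=F-a-b$. A finite measure on $\Omega^{\Cl(F)}$ is determined by the integrals of monomials in the coordinates. Write such a monomial as $g_0g_ag_b$, where the three factors involve respectively the cliques in $H$, the cliques containing $a$, and the cliques containing $b$.

Let $D_a=\pi_Hg_a$, computed in $F-b$. By the choice of the $\cA_k$, we may regard $D_a$ as a function on $\Omega^{\Cl(H)}$. Let $E_a$ be the function on $\Omega^{\Cl(H)}$ obtained by integrating $g_a$ against the rules for the cliques containing $a$. For bounded Borel $h$ on $\Omega^{\Cl(H)}$, the identity for $F-b$ and for $H$ gives
\[
\int hD_a\,d\rho_H=\int hg_a\,d\rho_{F-b}=\int hE_a\,d\nu_{\Cl(H)}=\int hE_a\,d\rho_H.
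\]
Thus $D_a=E_a$ almost everywhere, and likewise $D_b=E_b$. No clique contains both $a$ and $b$, so by factorization
\[
\int g_0g_ag_b\,d\rho_F=\int g_0D_aD_b\,d\rho_H=\int g_0E_aE_b\,d\nu_{\Cl(H)}=\int g_0g_ag_b\,d\nu_{\Cl(F)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:main}]
We build a labeled random complex on $\NN$ in order of face size, using independent randomness for each finite set $K$. Suppose that all members of $\partial K$ are faces, with labels $y$. We make $K$ a face with probability $\kappa_K(y,\Omega(K))$, and in that case draw its label from the normalization of $\kappa_K(y,\cdot)$. All singletons become faces, because $\rho_{K_1}$ has mass $1$. The resulting complex $\X$ is exchangeable and dissociated, and $\PP(\Sigma\subseteq\X)$ is the total mass of $\nu_\Sigma$. By Proposition~\ref{prop:rules}, $\PP(\Cl(F)\subseteq\X)$ is the total mass of $\mu_F$, which is $C^{-e_F}c_F$. For $F=K_2$ this is $1/C$.
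\end{proof}

\subsection*{Uniqueness}
The last step combines two known ideas. Densities of subdivided graphs can be used to recover a kernel, as in~\cite[Section~5]{BR09}, and edge subdivisions can be used to make a complex flag, as in~\cite{LN13}.

Let $e=uv$ be an edge of a finite complex $\Sigma$, and let $L$ be the family of sets $M$ disjoint from $e$ with $M\cup e\in\Sigma$. For $j\ge0$, form $\Sigma_{e,j}$ by replacing $e$ with a path of length $2j+1$ through new vertices. Its faces are the faces of $\Sigma$ not containing $e$, together with the nonempty subsets of $M\cup e'$, where $M\in L$ and $e'$ is an edge of the path. In particular, $\Sigma_{e,0}=\Sigma$. If $e\notin\Sigma$, we put $\Sigma_{e,j}=\Sigma$.

\begin{lemma}\label{lem:subdivide}
For every limit complex $\X$ and every $m\ge1$,
\[
\abs{\sum_{j=0}^m(-1)^j\binom mj\PP(\Sigma_{e,j}\subseteq\X)}\le m^{-1/2}.
\]
\end{lemma}

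\begin{proof}
We may assume that $e\in\Sigma$. By \eqref{eq:sample}, it suffices to prove the bound with $t(\Sigma_{e,j},Y)$ in place of the probabilities, for a finite complex $Y$. Fix a map $z\colon V(\Sigma)\setminus e\to V(Y)$. Let $T_z(x,y)$ indicate that for every $M\in L$, the vertices $x$, $y$, and $(z_w)_{w\in M}$ are distinct and form a face. This defines a self-adjoint operator of norm at most $1$ on $L^2(V(Y))$, with the uniform probability measure. Let $\alpha_z(x)$ indicate that, when $u\mapsto x$, all faces of $\Sigma$ avoiding $v$ map injectively onto faces. Define $\beta_z$ in the same way with $u$ and $v$ exchanged. Then
\[
t(\Sigma_{e,j},Y)=\EE_z\langle\alpha_z,T_z^{2j+1}\beta_z\rangle.
\]
The alternating sum is $\EE_z\langle\alpha_z,T_z(1-T_z^2)^m\beta_z\rangle$, and $|s|(1-s^2)^m\le m^{-1/2}$ for $|s|\le1$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:main}]
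Let $\X$ and $\X'$ both satisfy \eqref{eq:main}. Call a finite complex $\Sigma$ \emph{determined} if $\PP(\Sigma\subseteq\X)=\PP(\Sigma\subseteq\X')$. By inclusion--exclusion, it suffices to show that every $\Sigma$ is determined. Flag complexes are determined by hypothesis. By Lemma~\ref{lem:subdivide}, $\Sigma$ is determined if, for some $e$, all $\Sigma_{e,j}$ with $j\ge1$ are determined.

Write $\Sigma=A_1\cup\dots\cup A_l$, where the $A_i$ are induced subcomplexes of a flag complex $\Gamma$. This is always possible, by taking $\Gamma$ to be a simplex and the $A_i$ to be the simplices on the maximal faces of $\Sigma$. We induct first on $l$, and then on the number of edges of $\Gamma$ joining $V(A_1)\setminus V(A_2)$ to $V(A_2)\setminus V(A_1)$. If $l=1$, then $\Sigma$ is flag. If $l\ge2$ and there are no such edges, then $A_1\cup A_2$ is an induced subcomplex, and we can decrease $l$.

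Otherwise, let $e$ be such an edge and let $j\ge1$. The complex $\Gamma_{e,j}$ is flag: it is the clique complex of the graph in which $e$ is replaced by a path whose new vertices are joined to all common neighbors of the ends of $e$. Each $(A_i)_{e,j}$ is an induced subcomplex of it, on the vertex set $V(A_i)$ together with the new vertices if $e\in A_i$. Their union is $\Sigma_{e,j}$. Since $e$ lies in neither $A_1$ nor $A_2$, these two are unchanged, and the number of edges being counted drops by one. So $\Sigma_{e,j}$ is determined for all $j\ge1$, and hence so is $\Sigma$.
\end{proof}

\begin{remark}
Without the exponential bound, even the triangle-free densities need not come from a kernel. Take bounded orthonormal functions $u,v$ of mean zero, and put $U(x,y)=u(x)v(y)+v(x)u(y)$. Then $t(K_3,U)=0$ and $t(C_4,U)=2$, and $t(H,U)=0$ whenever $H$ has a vertex of degree one. Writing $\square_F$ for the number of $4$-cycles in $F$, we get $t(F,1+\delta U)=1+2\delta^4\square_F+O_F(\delta^5)$. Take the $\lfloor\delta^{-4}/2\rfloor$-th tensor power and let $\delta\to0$. By Lemma~\ref{lem:graphs}, $c_F=e^{\square_F}$ is a sparse limit, and it has $c_{K_2}=c_{C_6}=1$ and $c_{C_4}=e$. No kernel $W$ has these three densities. Indeed, the operator $W^2$ would be positive semidefinite and Hilbert--Schmidt, with eigenvalues satisfying $\max_i\theta_i\ge1$, $\sum_i\theta_i^3=1$, and $\sum_i\theta_i^2=e$, which is impossible.
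\end{remark}

Thus Theorem~\ref{thm:main} does not extend to all sparse limits, and we leave their description open.

\begin{question*}
Is there a natural limit object for sparse limits that are not exponentially bounded?
\end{question*}

\end{document}
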